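# Characterization of the overlapping low-field Feshbach resonances between ¹⁶¹Dy and ⁴⁰K

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three of the five Feshbach resonances identified in the ¹⁶¹Dy–⁴⁰K mixture below 10 G overlap near 3 G. Their published binding-energy and thermalization parameters contradict each other. We derive a sum rule, bounds on molecular magnetic moments, and a closed-form inversion for overlapping narrow resonances, and apply them to the published curves. The binding energies then give relative pole strengths of 0.48, 0.06, and 0.45, close to the thermalization values of 0.55, 0.07, and 0.38. A single three-state Hamiltonian has the thermalization strengths and follows all three curves to within 2 mG in the energy windows analyzed. The triplet arises from one molecular state with a differential magnetic moment near 2.1 μ_B, mixed with two almost dark states near 10.5 μ_B. Partial waves $L\ge 8$ are required. We obtain range parameters of about 1100, 4000, and 1700 $a_0$, the last more than twenty times the tabulated value.

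## I. Introduction

Fermi-Fermi mixtures with mass imbalance are candidates for unconventional superfluidity [1]. To use a narrow Feshbach resonance [2] in such a mixture, one needs its position, its strength, and the range parameter $R^*$ [3], which sets the extent of the universal regime.

Ye *et al.* [4] found five resonances between ¹⁶¹Dy and ⁴⁰K below 10 G. They characterized the isolated one near 7.3 G in detail. Soave *et al.* [5] refined its parameters to $B_0=7.276(2)$ G, $A=24.0(6)$ G, and $R^*=604(20)\,a_0$, and these values remain in use [6].

The triplet at 2.61, 2.72, and 2.86 G was left open. Single-resonance fits to its binding energies give strengths of 0.0, 4.4, and 28.1 G, whereas thermalization implies 9.5, 1.2, and 6.5 G. One fit returns a differential magnetic moment of 22 μ_B. Ye *et al.* suspected coupling between closed channels and called for a multichannel description. To our knowledge, none has been given.

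Analytic models of overlapping resonances are due to Lange *et al.* [7] and to Jachymski and Julienne [8]. Closest to our treatment is the model of Yudkin and Khaykovich [9,10], which includes a direct coupling between two closed channels. Recent work on lanthanides addresses the statistics of pole strengths [11] and magnetic moments [12]. We use the $N$-state version of the model of Ref. [9], with background scattering, and study the inverse problem of recovering resonance parameters from bound states.

In this article, we give a consistent characterization of the triplet. In Sec. II, we formulate the model. In Sec. III, we derive what binding energies determine. In Sec. IV, we apply these results to Dy-K, and in Sec. V we conclude. We report no new measurements. Sections II and III are exact within the model, while Sec. IV also rests on the assumptions about the published data stated in Sec. IV A.

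## II. Overlapping narrow Feshbach resonances

Consider one $s$-wave entrance channel with reduced mass $m_r$, coupled at zero range to $N$ molecular states. Relative to threshold, these states have the Hamiltonian $\mathsf H_0+B\mathsf M$. The real symmetric matrix $\mathsf H_0$ contains arbitrary mutual couplings. The eigenvalues of $\mathsf M$ are the differential magnetic moments. They are positive because the entrance channel is the fully stretched lowest spin state.

The radial wave function $\chi(r)$ is free for $r>0$. It is linked to the vector $c$ of molecular amplitudes by

$$
(E-\mathsf H_0-B\mathsf M)\,c=v\,\chi'(0),\qquad \chi(0)=-a_{\rm bg}\chi'(0)-v^Tc, \tag{1}
$$

where the real vector $v$ contains the couplings to the entrance channel.

Let $\mathsf O$ be an orthogonal matrix that diagonalizes $\mathsf M^{-1/2}\mathsf H_0\mathsf M^{-1/2}$, and set $\mathsf T=\mathsf M^{-1/2}\mathsf O$. Then $\mathsf T^T\mathsf M\mathsf T=1$. We define

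$$
\mathsf B=-\mathsf T^T\mathsf H_0\mathsf T={\rm diag}(B_1,\dots,B_N),\qquad \mathsf G=\mathsf T^T\mathsf T,\qquad \alpha=\mathsf T^Tv/\sqrt{a_0},
$$

with $B_1<\dots<B_N$ and $a_0$ the Bohr radius. Since $\mathsf G=\mathsf O^T\mathsf M^{-1}\mathsf O$, its eigenvalues $\gamma_1\ge\dots\ge\gamma_N>0$ are the inverse differential moments, $\gamma_i=1/\delta\mu_i$.

For $\chi\propto\sin(kr+\delta)$, eliminating $c$ from Eq. (1) gives

$$
a(E,B)\equiv-\frac{\tan\delta}{k}=a_{\rm bg}-a_0\,\alpha^T(B-\mathsf B-E\mathsf G)^{-1}\alpha. \tag{2}
$$

At $E=0$ this equals $a_{\rm bg}-a_0\sum_jA_j/(B-B_j)$, with pole strengths $A_j=\alpha_j^2$. At $B=B_j$ and $E\to0$, it behaves as $a_0A_j/(EG_{jj})$. Hence $k\cot\delta\simeq-R_j^*k^2$, with

$$
\frac{R_j^*}{a_0}=\frac{\epsilon\,G_{jj}}{A_j},\qquad \epsilon=\frac{\hbar^2}{2m_ra_0^2}. \tag{3}
$$

For a bound state we have $\chi=Ce^{-\kappa r}$ and $E_b=\hbar^2\kappa^2/2m_r$, and we assume $\kappa a_{\rm bg}<1$. The boundary condition gives $C=-v^Tc/(1-\kappa a_{\rm bg})$. With $c=\mathsf T\varphi$, the first part of Eq. (1) becomes $\mathsf K\varphi=B\varphi$, where

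$$
\mathsf K(E_b)=\mathsf B-E_b\mathsf G-x\,\alpha\alpha^T,\qquad x=\frac{\kappa a_0}{1-\kappa a_{\rm bg}}. \tag{4}
$$

The fields $b_1\le\dots\le b_N$ at which a dimer has binding energy $E_b$ are therefore the eigenvalues of $\mathsf K$. Treating the field as the eigenvalue is familiar from numerical work [13].

For $N=1$ and $x=\kappa a_0$, Eq. (4) reads

$$
b=B_0-A\,\kappa a_0-E_b/\delta\mu, \tag{5}
$$

which is the fit function of Ref. [4] solved for the field.

## III. Information contained in the binding energies

In Sec. III A, we show that the binding energies determine the scattering amplitude. In Sec. III B, we derive bounds that need only a few points. In Sec. III C, we solve the inverse problem explicitly for the case relevant to Dy-K. One and two primes denote values at binding energies $E'<E''$. We write $\Delta E=E''-E'$, $\Delta x=x''-x'>0$, and $A=\sum_jA_j$.

### A. Reconstruction of the scattering amplitude

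Let $D=\det(B-\mathsf B+E_b\mathsf G)$. Applying the matrix determinant lemma to Eq. (4) and using Eq. (2) gives

$$
(1-\kappa a_{\rm bg})\prod_j(B-b_j)=D-\kappa\,D\,a(-E_b,B). \tag{6}
$$

Both $D$ and $Da$ are polynomials in $\kappa^2$ of degree at most $N$. The left side is thus a polynomial in $\kappa$ of degree at most $2N+1$, with even part $D$ and odd part $-\kappa Da$.

For known $a_{\rm bg}$, the fields $b_j$ at $2N+2$ binding energies fix this polynomial, and with it the rational function $a(E,B)$. The reconstruction is unique, but it amplifies experimental noise. This motivates the more robust relations below.

### B. Sum rule and bounds

Equation (4) gives $\mathsf K''=\mathsf K'-\Delta E\,\mathsf G-\Delta x\,\alpha\alpha^T$. Taking the trace yields the sum rule

$$
\sum_j(b_j'-b_j'')=\Delta E\sum_i\gamma_i+A\,\Delta x. \tag{7}
$$

Since $\mathsf K''\le\mathsf K'-\Delta E\,\gamma_N$, monotonicity of eigenvalues [14] gives, for every branch $j$,

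$$
\gamma_N\le(b_j'-b_j'')/\Delta E. \tag{8}
$$

Next consider the $k$-dimensional space spanned by the eigenvectors of $\mathsf G$ belonging to $\gamma_1,\dots,\gamma_k$. Every unit vector $\varphi$ in it satisfies $\varphi^T\mathsf K''\varphi\le b_N'-\Delta E\,\gamma_k$. By the min-max principle [14], $b_k''$ obeys the same bound, so

$$
\gamma_k\le(b_N'-b_k'')/\Delta E. \tag{9}
$$

Finally, the largest eigenvalue satisfies $b_N\ge K_{NN}=B_N-E_bG_{NN}-xA_N$. With Eq. (3) and $E_b=\epsilon(\kappa a_0)^2$, this gives

$$
\frac{R_N^*}{a_0}\ge\frac{1}{(\kappa a_0)^2}\left(\frac{B_N-b_N}{A_N}-x\right). \tag{10}
$$

Equations (7)–(10) hold for arbitrary mixing among the molecular states.

### C. Closed-form solution for a doorway state

Suppose that only one eigenstate of $\mathsf M$, the doorway state [15], couples to the entrance channel. Suppose also that the remaining dark states share one moment $1/\gamma_s$. Then

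$$
\mathsf G=\gamma_s+\eta\,uu^T,\qquad \alpha=\sqrt A\,u, \tag{11}
$$

where $u$ is a unit vector and the doorway moment is $1/(\gamma_s+\eta)$. The relative pole strengths are $w_j=A_j/A=u_j^2$.

The shifted fields $y_j=b_j+\gamma_sE_b$ are the eigenvalues of $\mathsf B-\lambda uu^T$, with $\lambda=Ax+\eta E_b$. The determinant lemma now gives

$$
P_{E_b}(y)\equiv\prod_j(y-y_j)=P_0(y)+\lambda\,Q(y), \tag{12}
$$

where $P_0=\prod_j(y-B_j)$ and $Q=\sum_jw_j\prod_{k\ne j}(y-B_k)$.

The polynomial $Q$ is monic and does not depend on energy. Subtracting Eq. (12) at two energies therefore yields

$$
\Delta\lambda=\sum_j(y_j'-y_j''),\qquad Q=\frac{P_{E''}-P_{E'}}{\Delta\lambda},\qquad \eta=\frac{\Delta\lambda-A\Delta x}{\Delta E}. \tag{13}
$$

The poles $B_j$ are the roots of $P_0$, and the strengths follow by evaluating $Q$ at these roots:

$$
P_0=P_{E'}-(Ax'+\eta E')\,Q,\qquad w_j=\frac{Q(B_j)}{\prod_{k\neq j}(B_j-B_k)}. \tag{14}
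$$

Given $\gamma_s$ and $A$, two spectra thus determine all poles and strengths, with no need for data at threshold. The algebra is that of the classical inverse problem for rank-one perturbations [16].

## IV. Case study of the 3-G triplet

In Sec. IV A, we specify the input. In Sec. IV B, we draw conclusions that hold for any mixing of three states. In Sec. IV C, we extract the pole strengths. In Sec. IV D, we give one Hamiltonian for both measurements, and in Sec. IV E we derive its scattering properties.

### A. Input data

**Table I.** Results of Ref. [4]. The last column is the relative strength from thermalization, multiplied by the reference value of 23.2 G.

| $j$ | $B_0$ (G) | $A$ (G), fit | $\delta\mu/\mu_B$ | $R^*/a_0$ | $A$ (G), thermalization |
|---|---|---|---|---|---|
| 1 | 2.608(2) | 0.0(1.8) | 2.3(1) | $\gtrsim10^4$ | 9.5 |
| 2 | 2.717(1) | 4.4(3) | 11.1(1) | 831(70) | 1.2 |
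| 3 | 2.864(1) | 28.1(7) | 22(1) | 65(5) | 6.5 |

Ye *et al.* report that the fits in Table I describe their data well, so we use them as interpolating curves. We did not have the individual data points or the range covered on each branch.

We assume that the curves represent the true branches to within 3 mG in the following windows of $\nu=E_b/h$:

- 0.1 to 3 MHz for branches 2 and 3.
- 0.1 to 0.5 MHz for branch 1, whose quoted slope error amounts to 13 mG per MHz.

From here on, $\nu$ is in MHz, the fields $b_j$ and $y$ are in mG above 2.6 G, and $\gamma$ and $\eta$ are in mG/MHz. For Dy-K we have $\epsilon/h=56\,374$ MHz, $\kappa a_0=4.21173\times10^{-3}\sqrt\nu$, and $\delta\mu/\mu_B=714.48/\gamma$. Like Ref. [4], we set $x=\kappa a_0$; Appendix B discusses this step. Equation (5) then gives the curves

$$
\begin{aligned}
b_1&=8-310.64\,\nu,\\
b_2&=117-18.532\sqrt\nu-64.367\,\nu,\\
b_3&=264-118.350\sqrt\nu-32.476\,\nu.
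\end{aligned} \tag{15}
$$

**Table II.** The curves of Eq. (15) and the residuals (model minus curve) for branches 1, 2, 3, all in mG. Bracketed entries lie outside the window and are not used.

| $\nu$ | $b_1$ | $b_2$ | $b_3$ | Doorway model | Joint model |
|---|---|---|---|---|---|
| 0.1 | −23.06 | 104.70 | 223.33 | input | −0.1, 0.0, 0.2 |
| 0.25 | −69.66 | 91.64 | 196.71 | 1.6, 0.2, 0.6 | 1.5, 0.3, 0.9 |
| 0.5 | −147.32 | 71.71 | 164.08 | input | 0.2, 0.1, 0.0 |
| 1 | [−302.64] | 34.10 | 113.17 | [−14], −0.1, 1.0 | [−12], 0.0, 0.2 |
| 2 | [−613.28] | −37.94 | 31.68 | [−52], 0.5, 2.9 | [−49], 0.4, 1.1 |
| 3 | [−923.92] | −108.20 | −38.42 | [−93], 1.2, 0.6 | [−89], 0.9, −1.8 |

### B. Magnetic moments and partial waves

We allow each point a deviation of 3 mG, and each thermalization strength a deviation of 30% (their sum is $A=17.2$ G).

- Equation (8), for branch 2 between 1 and 3 MHz, gives $\gamma_3\le(142.3+6)/2\le74.2$.
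- Equation (9), for $k=2$ between 0.5 and 3 MHz, gives $\gamma_2\le(272.3+6)/2.5\le111.4$.
- Equation (7), between 0.1 and 0.5 MHz, gives $0.4\sum_i\gamma_i=(216.5\pm18)-(28.3\pm8.5)$, so $404\le\sum_i\gamma_i\le537$.

It follows that $218\le\gamma_1\le537$, and therefore

$$
1.3\le\delta\mu_1/\mu_B\le3.3,\qquad \delta\mu_2\ge6.4\,\mu_B,\qquad \delta\mu_3\ge9.6\,\mu_B. \tag{16}
$$

Whatever the mixing, the triplet contains one state of small differential moment and two of large moment.

We next apply Eq. (10) at 0.5 MHz, with $A_3\le8.5$ G. We take $B_3\ge2.84$ G, which is 20 mG below the observed thermalization feature. Then $B_3-b_3\ge72.9$ mG, and

$$
R_3^*>630\,a_0. \tag{17}
$$

This excludes the tabulated value of $65(5)\,a_0$ by almost an order of magnitude.

The steep slope also constrains the rotation of the molecule, independently of our zero-range model. Within the $J=8$ manifold of Dy, and neglecting nuclear moments, the differential moment operator is

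$$
\widehat{\delta\mu}=\mu_B\left[g_J(J_z+8)+g_S(S_z+\tfrac12)\right].
$$

Here $g_J=1.242$, $g_S=2.002$, and $S$ is the electron spin of K. All spins are stretched in the entrance channel. Conservation of the total angular momentum projection thus requires $(J_z+8)+(S_z+\frac12)\le-L_z$. Since $S_z+\frac12\le1$, we obtain

$$
\widehat{\delta\mu}/\mu_B\le-1.242\,L_z+0.76. \tag{18}
$$

By the Hellmann-Feynman theorem, $-dE_b/dB=\langle\widehat{\delta\mu}\rangle$. On branch 2 this slope averages at least 9.6 μ_B between 1 and 3 MHz. Parity allows only even $L$, and $L\le6$ would limit the slope to about 8.2 μ_B. The molecule therefore contains partial waves $L\ge8$.

### C. Pole strengths from binding energies

Equation (16), together with the nearly parallel course of branches 2 and 3 at large $\nu$, suggests the doorway model of Sec. III C. We invert the spectra at 0.1 and 0.5 MHz with $A=17.2$ G. We choose $\gamma_s=68$, for which the upper two branches are met at 3 MHz.

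Equations (13) and (14) then give $\eta=266.5$ and poles at 2.6105, 2.7145, and 2.8500 G (Appendix A). The relative strengths are

$$
(w_1,w_2,w_3)=(0.482,\ 0.064,\ 0.454). \tag{19}
$$

The remaining points in the windows are reproduced to within 3 mG (Table II). They are not all independent checks, because Eq. (15) contains only nine parameters.

The independent test is thermalization, whose strength ratios did not enter the inversion. It gives $(0.55,\,0.07,\,0.38)$. Equation (19) agrees with these values to within 0.08, whereas the single-resonance fits give $(0,\,0.14,\,0.86)$.

The total strength $A$ did enter, but only weakly. Setting it to zero or doubling it changes each $w_j$ by less than 0.04. The other variations in Appendix B have smaller effects.

### D. Joint description of both measurements

The remaining difference is removed by giving the dark states a small direct coupling to the entrance channel. We keep $\mathsf G=\gamma_s+\eta uu^T$ but let $\alpha$ deviate from the direction of $u$. We fix the $A_j$ at their thermalization values and slightly readjust the other parameters:

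$$
\begin{aligned}
B_j&=(2.6115,\ 2.7145,\ 2.8490)\ {\rm G}, & A_j&=(9.5,\ 1.2,\ 6.5)\ {\rm G},\\
u_j^2&=(0.463,\ 0.063,\ 0.474), & \gamma_s&=68,\quad \eta=266.
\end{aligned} \tag{20}
$$

All $u_j$ and $\alpha_j$ are positive. The dark states carry a fraction $1-(u^T\alpha)^2/A\approx1\%$ of the total strength. The moments are

$$
\delta\mu_1=2.1\,\mu_B,\qquad \delta\mu_2=\delta\mu_3=10.5\,\mu_B, \tag{21}
$$

in agreement with Eq. (16).

This joint model matches all 15 points in the windows to within 2 mG (Table II). It uses seven adjusted parameters in place of nine. Outside its window, branch 1 departs from the extrapolated straight line by about one to two times the quoted slope error. Equation (20) is an explicit solution rather than a least-squares optimum, and we do not claim that it is unique.

The model also explains the anomalies of Table I. Branch 3 begins with a large doorway admixture and turns into a dark state as $E_b$ grows. This bending imitates the threshold term of a strong resonance. Matching Eq. (5) to the model at 0.1, 1, and 3 MHz returns $B_0=2.864$ G, $A=27.5$ G, and $\delta\mu=21\,\mu_B$. The model itself has $A_3=6.5$ G and no moment above 10.5 μ_B.

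On branch 1, level repulsion bends the curve the opposite way and outweighs the threshold term. Matching Eq. (5) at 0.1, 0.25, and 0.5 MHz would require $A<0$. The fit function $E_b(B)$ of Ref. [4] depends on $A$ only through $A^2$ and cannot bend this way. The best fit to these points then lies at $A=0$, as was found.

### E. Range parameters and zero crossings

Equations (2) and (20) give the phase shift at any field and low collision energy near the triplet. The range parameters in Table III follow from Eq. (3) with $G_{jj}=\gamma_s+\eta u_j^2$.

**Table III.** Resonance parameters of the joint model. Doorway-model values are in brackets. The two sets differ by up to about 25%, which we take as an estimate of the model uncertainty. The poles refer to the field calibration of Ref. [4].

| $B_j$ (G) | $A_j$ (G) | $R_j^*/a_0$ | Universal range $A_ja_0/R_j^*$ (mG) |
|---|---|---|---|
| 2.612 | 9.5 [8.3] | 1130 [1340] | 8 |
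| 2.715 | 1.2 [1.1] | 3980 [4350] | 0.3 |
| 2.849 | 6.5 [7.8] | 1680 [1360] | 4 |

Taken at face value, Table I would give the uppermost resonance a universal range of about 430 mG, ten times the 40 mG available at 7.3 G [6]. We find about 4 mG. The most favorable member of the triplet is instead the lowest one, whose $R^*$ is about ten times smaller than its tabulated lower limit.

To locate the zeros of the scattering length, we start from the background value of $23(5)\,a_0$ measured near 7.3 G [4]. Removing the tails of the four lower resonances raises it to $27\,a_0$. Adding the tails of the 0.97-G and 7.3-G resonances at the triplet gives a local background of about $31\,a_0$.

Equation (2) then vanishes at 2.69, 2.75, and 3.3 G. The doorway model places the first two zeros about 10 mG lower. The third is uncertain by 0.1 G because of the background.

## V. Summary and conclusion

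We have shown that binding energies determine the scattering amplitude of overlapping narrow resonances. We have also derived bounds valid for arbitrary closed-channel mixing and an explicit inversion for a doorway state.

For ¹⁶¹Dy–⁴⁰K, these results remove the contradiction between thermalization and binding-energy measurements near 3 G. They supply the range parameters and molecular moments that were missing for three of the five low-field resonances. They leave the parameters of the 7.3-G resonance unchanged and show that its universal range is about five times that of the best member of the triplet.

Equations (16) and (17) rest on the three-state model and the stated tolerances, while the requirement $L\ge8$ needs only the slope of branch 2 and the spin structure of the atoms. Table III depends in addition on the form of $\mathsf G$. All numerical results derive from published fit curves, so statistical error bars will require a fit to the original data.

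Two predictions allow direct tests. The uppermost pole should lie about 15 mG below the value from its single-resonance fit. Magnetic moment spectroscopy [5] should find that both upper branches level off near 10.5 μ_B, with no approach to 22 μ_B.

## Appendix A: Numerical evaluation

For the doorway model, Table II with $\gamma_s=68$ gives

$$
y'=(-16.26,\ 111.50,\ 230.13),\qquad y''=(-113.32,\ 105.71,\ 198.08).
$$

The two spectra interlace, as a rank-one perturbation requires. We find $\Delta\lambda=134.90$ and

$$
P_{E'}=y^3-325.37y^2+20104.6y+417223,\qquad Q=y^2-249.01y+14496.6.
$$

With $Ax=72.44\sqrt\nu$, we obtain $\eta=(134.90-28.32)/0.4=266.5$ and $\lambda'=49.55$. The roots of $P_0$ are 10.5, 114.5, and 250.0, and those of $Q$ are 92.8 and 156.2. Equation (14) gives Eq. (19).

For the joint model, expanding the determinant with two rank-one terms gives

$$
P=P_0+\sum_j\left(xA_j+\eta\nu u_j^2\right)\prod_{k\ne j}(y-B_k)+x\eta\nu\sum_{j<k}(\alpha_ju_k-\alpha_ku_j)^2(y-B_l),
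$$

where $l$ is the third index. Inserting Eq. (20) and writing $s=\sqrt\nu$, we have

$$
\begin{aligned}
P={}&y^3-(375-72.442s-266s^2)\,y^2\\
&+(32690.75-19310.2s-65020.0s^2+183.5s^3)\,y\\
&-327871+1191266s+3725304s^2-19626s^3.
\end{aligned}
$$

Subtracting $68\nu$ from its roots gives the model branches used in Table II.

## Appendix B: Sensitivity and approximations

**Table IV.** Equations (13) and (14) evaluated with one input changed at a time.

| Change | $w_1$ | $w_2$ | $w_3$ |
|---|---|---|---|
| None | 0.482 | 0.064 | 0.454 |
| Second spectrum at 0.25 MHz | 0.476 | 0.066 | 0.457 |
| $A=0$ | 0.520 | 0.062 | 0.419 |
| $A=34.4$ G | 0.443 | 0.067 | 0.490 |
| $\gamma_s=69$ | 0.489 | 0.061 | 0.450 |
| $b_1''$ raised by 2 mG | 0.480 | 0.064 | 0.456 |
| $b_2''$ raised by 2 mG | 0.507 | 0.044 | 0.450 |
| $b_3''$ raised by 2 mG | 0.497 | 0.068 | 0.435 |

The second row shows that Eq. (19) does not depend on trusting branch 1 beyond 0.25 MHz.

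Background scattering enters through $x=\kappa a_0+\kappa^2a_0a_{\rm bg}+\dots$. The second term is equivalent to adding $a_{\rm bg}\alpha\alpha^T/(a_0\epsilon)$ to $\mathsf G$. It shifts each $R_j^*$ by $a_{\rm bg}\approx30\,a_0$, well within the model uncertainty.

We expect van der Waals corrections to modify $x(E_b)$ at a similar level. In the doorway model, $Q$ does not depend on the form of $x$ at all. Only the extrapolation to threshold does, and the variation of $A$ in Table IV probes this step.

Like Ref. [4], we identify the resonant modulation frequencies with static binding energies and neglect dressing by the modulation field. The mean collision energy at 370 nK is $h\times12$ kHz, which displaces the curves by less than 4 mG. A common calibration offset, such as the 20 mG later found near 7.3 G [5], would move all poles and zeros together and leave the other parameters unchanged.
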